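\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$ \bigskip}

\title{Uniqueness of the Carrying Simplex for Competitive Maps:\\ A Proof of Smith's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a dissipative competitive diffeomorphism of the orthant $\mathbb{R}^n_+$ onto its image, with a repelling origin. Assume that each nonzero periodic orbit has a contracting direction in its own face. In 1986 H.~L.~Smith conjectured that the boundary of the basin of repulsion of the origin coincides with the boundary of the global attractor. We prove this conjecture in every dimension, and for maps that are only $C^1$. The common boundary is a carrying simplex. It attracts at an exponential rate, and the condition on periodic orbits is necessary for such a rate. For autonomous competitive differential equations we obtain a carrying simplex from conditions at the equilibria, with no assumption that a species limits its own growth elsewhere. Applications to competition models with a weak Allee effect are given.
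\end{abstract}

\section{Introduction and main results}
\label{sec: intro}

Competition among $n$ species in a seasonal environment is described by the system
\begin{equation}
\label{eq: periodic}
\dot x_i = x_i\, f_i(t,x), \qquad i=1,\ldots,n, \qquad x\in C:=[0,\infty)^n ,
\end{equation}
where $f$ is periodic in $t$ and $\partial_j f_i\le 0$ for $i\neq j$. Smith \cite{Smith} studied a class of maps modeled on the period map of (\ref{eq: periodic}). To each such map he attached two hypersurfaces, the boundary $M$ of the basin of repulsion of the origin and the boundary $S$ of the global attractor. He proved that both are unordered invariant sets homeomorphic to a simplex, and that both contain every nonzero periodic orbit. He conjectured that $M=S$. When this holds, a single hypersurface carries all the long term dynamics of nonzero orbits. It is called the {\it carrying simplex}.

Wang and Jiang \cite{WJ} proved $M=S$ under an additional hypothesis on the per capita growth factors, namely
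\begin{equation}
\label{eq: WJ}
\frac{T_i(x)}{x_i}\ \ge\ \frac{T_i(y)}{y_i}
\end{equation}
whenever $x,y$ lie in the same open face, $T(x)$ is strictly below $T(y)$ in that face, and $x_i>0$. In 2008 Hirsch \cite{Hirsch08} recorded that the conjecture ``remains unproved from his hypotheses''. The later criteria known to us, among them \cite{Hirsch08,RH,Hou21,MB}, relax smoothness or invertibility, but all of them keep a monotonicity condition of the type (\ref{eq: WJ}). See \cite{BM} for recent work on system (\ref{eq: periodic}). Our main result is that no such condition is needed.

For $I\subset\{1,\ldots,n\}$, let $C_I^\circ$ be the set of $x\in C$ such that $x_i>0$ exactly when $i\in I$. By $J_T(x)$ we denote the Jacobian matrix of $T$ at $x$, and by $A_I$ the $I\times I$ submatrix of a matrix $A$. The {\it basin of repulsion} $B$ is the set of $x\in C$ such that $T^{-k}(x)$ exists for all $k\geq 0$ and tends to $0$. The origin is a {\it repeller} if $B$ is a neighborhood of $0$ in $C$. This is the case if $\partial_iT_i(0)>1$ for all $i$. We consider the following hypotheses on $T:C\to C$.
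\begin{itemize}
\item[(H1)] $T$ is injective, it has a $C^1$ extension to a neighborhood of $C$, and $J_T(x)$ is invertible for every $x\in C$.
\item[(H2)] $T(C_I^\circ)\subset C_I^\circ$ for every $I$. In particular $T(0)=0$.
\item[(H3)] If $I\neq\emptyset$ and $x\in C_I^\circ$, then all entries of $(J_T(x)^{-1})_I$ are positive.
\item[(H4)] The origin is a repeller, and $T_i(te_i)<t$ for each $i$ and all large $t$.
\item[(H5)] If $I\neq\emptyset$, $x\in C_I^\circ$ and $T^p(x)=x$ for some $p\ge1$, then $J_{T^p}(x)_I$ has an eigenvalue of modulus less than one.
\end{itemize}
These are Smith's hypotheses in a weakened form; compare \cite[Section 2]{Mier}. He takes $T$ of class $C^2$, and he requires each axis to contain a unique positive fixed point, with derivative in $(0,1)$, which implies the inequality in (H4). Under (H1)--(H4) the map has a compact global attractor $\Gamma$ (Lemma \ref{lem: basic} below). We set $M=\partial B$ and $S=\partial\Gamma$, with boundaries taken relative to $C$. A set is {\it unordered} if it contains no distinct points $x,y$ with $x_i\le y_i$ for all $i$. Proofs of the theorems of this section are in Section \ref{sec: proofs}.

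\begin{theorem}
\label{th: main}
If $T$ satisfies {\rm (H1)--(H5)}, then $M=S$. This set, denoted by $\Sigma$, is compact and unordered, $T(\Sigma)=\Sigma$, and radial projection maps $\Sigma$ homeomorphically onto the unit simplex. For every $x\in C\setminus\{0\}$ there exists $y\in\Sigma$ such that $\|T^k(x)-T^k(y)\|\to0$ as $k\to\infty$.
\end{theorem}

Hypothesis (H5) concerns each periodic orbit separately and involves no uniformity. It nevertheless implies a uniform rate of attraction, and it is the exact condition for such a rate. Define the gauge
$$
\theta(x)=\inf\{t>0: x\in t\,\Gamma\},\qquad x\in C .
$$
In the situation of Theorem \ref{th: main} we have $\Sigma=\{\theta=1\}$, so $|\theta(x)-1|$ measures the radial distance from $x$ to $\Sigma$.

\begin{theorem}
\label{th: rate}
Let $T$ satisfy {\rm (H1)--(H4)}. Then {\rm (H5)} holds if and only if for every compact set $A\subset C\setminus\{0\}$ there exist $L,\gamma>0$ such that
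\begin{equation}
\label{eq: rate}
|\theta(T^k(x))-1|\le L\,e^{-\gamma k}\qquad\mbox{for } x\in A,\ k\ge0 .
\end{equation}
In this case $\gamma$ may be chosen independently of $A$.
\end{theorem}

Consider now the autonomous system
\begin{equation}
\label{eq: auto}
\dot x_i=X_i(x):=x_i\,f_i(x),\qquad i=1,\ldots,n,\qquad x\in C .
\end{equation}
Hirsch \cite[Theorem 1.7]{Hirsch88} asserted that a dissipative irreducible competitive system with a source at the origin has a unique carrying simplex if all entries of $J_f$ are negative at the nonzero equilibria. M.~L.~Zeeman found a gap in the proof of uniqueness, see \cite{Hirsch08}. The later proofs known to us, such as \cite{Hirsch08,Hou20}, impose self-limitation away from the equilibria as well. Part (B) of the next result gives the uniqueness assertion with a condition at the equilibria only, and without irreducibility.

\begin{theorem}
\label{th: flows}
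Let $f$ be $C^1$ on a neighborhood of $C$. Suppose that $\partial_jf_i\le0$ on $C$ for $i\ne j$, and that for each $i$ we have $f_i(0)>0$ and $f_i(te_i)<0$ for all large $t$. Let $T$ be the time-one map of {\rm (\ref{eq: auto})}.

{\rm (A)} Suppose that $J_f(x)_I$ is irreducible whenever $x\in C_I^\circ$ and $|I|\ge2$, and that at each nonzero equilibrium $q\in C_I^\circ$ the matrix $J_X(q)_I$ has an eigenvalue with negative real part. Then $T$ satisfies {\rm (H1)--(H5)}, so the conclusions of Theorems \ref{th: main} and \ref{th: rate} hold.

{\rm (B)} Suppose instead that all coordinates of the vector $J_f(q)\,q$ are negative at each nonzero equilibrium $q$. Then $M=S$. This set is invariant under the flow, it is homeomorphic to the unit simplex by radial projection, and it attracts every compact subset of $C\setminus\{0\}$.
\end{theorem}

In part (B) we do not claim that each orbit is asymptotic to a single orbit in the simplex.

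One step in the proof of Theorem \ref{th: main} parallels an idea of Kulenovi\'c and Merino \cite{KM}. They consider a fixed point of a planar competitive map with eigenvalues $0<|\lambda|<\mu$, $|\lambda|<1$, where the non-hyperbolic case $\mu=1$ is allowed. The gap between the eigenvalues turns a displacement toward the principal eigendirection. As a result, the points that never become comparable with the fixed point lie on an unordered curve and converge to the fixed point. We apply a similar alternative to $T^{-1}$, with an ergodic measure in place of the fixed point. The support of such a measure contains no strictly ordered pair. So if its principal exponent is zero or negative, nearby points of the support converge to one another, and the measure is periodic. By (H5), all principal exponents are therefore positive.

For strongly monotone maps, conclusions of this kind are due to Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak \cite{PT}; see \cite{WY} for the $C^1$ case. Their methods need uniform positivity along the orbit, which fails when a backward orbit of $T$ wanders among the faces of $C$. An expanding direction found near one face might then be lost on the way to the next. We rule this out by following only the coordinates that exceed a fixed threshold. This leads to a semicontinuous supermultiplicative sequence, defined in (\ref{eq: Phi}), which does not distinguish between faces. Lyapunov exponents of measures on the faces were used earlier in \cite{JMW}, for the different purpose of studying smoothness of $\Sigma$ under condition (\ref{eq: WJ}).

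Section \ref{sec: background} contains notation and basic facts on competitive maps. In Section \ref{sec: applications} we treat a model with a weak Allee effect, for which (\ref{eq: WJ}) fails. Example 1 has constant coefficients, and Example 2 has seasonal forcing of arbitrary amplitude. Theorems \ref{th: main}--\ref{th: flows} are proved in Section \ref{sec: proofs}.

\section{Competitive maps on the orthant}
\label{sec: background}

Inequalities between vectors or matrices are understood entrywise. We write $x<y$ if $x\le y$ and $x\ne y$, and $x\ll_I y$ if $x_i<y_i$ for all $i\in I$. The subscript is omitted when $I=\{1,\ldots,n\}$. The order interval $\{z:x\le z\le y\}$ is denoted by $[x,y]$, and ${\bf 1}=(1,\ldots,1)$. A subset of $C$ is a {\it lower set} if it contains $[0,y]$ whenever it contains $y$. We use the maximum norm and the associated matrix norm. Topological notions are relative to $C$.

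Let $C_I$ be the closure of $C_I^\circ$. By (H2), for $x\in C_I$ the matrix $J_T(x)$ leaves invariant the subspace spanned by $C_I$. Hence passing to the submatrix $(\,\cdot\,)_I$ commutes with inversion and with the chain rule. Throughout the paper $F=T^{-1}$. Hypothesis (H5) then says that the positive matrix $J_{F^p}(x)_I$ has spectral radius greater than one.

The following facts are essentially in \cite{Smith}. We include a proof because our hypotheses are weaker. Note that (H3) implies $J_T^{-1}\ge0$ on $C$, by continuity.

\begin{lemma}
\label{lem: basic}
Assume {\rm (H1)}, {\rm (H2)}, {\rm (H4)}, and $J_T(x)^{-1}\ge0$ for all $x\in C$.
\begin{itemize}
\item[\rm a.] $T(C)$ is an open lower set, and $F$ is $C^1$ and order preserving on it. If {\rm (H3)} holds and $x<y\in T(C)\cap C_I^\circ$, then $F(x)\ll_I F(y)$.
\item[\rm b.] The set $\Gamma$ of points with a bounded backward orbit is a compact lower set. It satisfies $T(\Gamma)=\Gamma$ and attracts every bounded set.
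\item[\rm c.] $B$ is an open lower set contained in $\Gamma$. The set $K:=\Gamma\setminus B$ is compact, $0\notin K$, and $T(K)=K$. If $x\le y$ are in $K$, then $[x,y]\subset K$. Moreover, $K$ attracts every compact subset of $C\setminus\{0\}$.
\item[\rm d.] Every ray from the origin in $C$ meets $K$. If no ray meets $K$ twice, then $M=S=K=\{\theta=1\}$, and radial projection is a homeomorphism of $K$ onto the unit simplex.
\end{itemize}
\end{lemma}

\begin{proof}
a. Extend $T$ to $\mathbb{R}^n$ by $\hat T_i(x)={\rm sgn}(x_i)\,T_i(|x_1|,\ldots,|x_n|)$. By (H1) and (H2), $\hat T$ is continuous and injective, and $\hat T^{-1}(C)=C$. Invariance of domain shows that $T:C\to C$ is an open map. So $T(C)$ is open, and $F$ is $C^1$ on it with $J_F\ge0$.

Let $0\le w\le y=T(x)$, and move along the segment from $y$ to $w$. As long as the segment stays in $T(C)$, its image under $F$ is nonincreasing, so the segment stays in the compact set $T([0,x])$. Since $T(C)$ is open, the whole segment lies in $T([0,x])$. Thus $T(C)$ is a lower set and $F$ preserves order. The last statement follows by integrating $J_F$ along the segment from $x$ to $y$, which lies in $C_I^\circ$ except possibly for the point $x$.

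b. The function $h_i(t)=T_i(te_i)$ is increasing. Applying $F$ to the inequality $T_i(x)e_i\le T(x)$ gives $T_i(x)\le h_i(x_i)$. Choose $R$ such that $h_i(t)<t$ for all $i$ and all $t\ge R$. Then $Q=[0,R{\bf 1}]$ is mapped into itself and absorbs every bounded set. Hence $\Gamma=\bigcap_kT^k(Q)$, and this set is compact, invariant, and attracts bounded sets. It is a lower set by a.

c. $B$ is a lower set by a, and $T(B)=B$. If $U\subset B$ is an open neighborhood of $0$, then $B=\bigcup_kT^k(U)$, so $B$ is open. This gives all the statements except the last one.

Let $A\subset C\setminus\{0\}$ be compact. Each $x\in B$ has a neighborhood $V=[0,x+\varepsilon{\bf 1}]\subset B$, and $F^k\to0$ uniformly on $V$ by monotonicity. So $T^k(A)\cap V=\emptyset$ for large $k$. Therefore every limit point of a sequence $T^{k_m}(a_m)$ with $a_m\in A$ and $k_m\to\infty$ lies in $\Gamma\setminus B$.

d. A ray meets $\Gamma$ in a compact segment with endpoints $0$ and $z\neq0$. Since $B$ is open and contained in $\Gamma$, we have $z\in K$. If no ray meets $K$ twice, then radial projection is a continuous bijection of the compact set $K$ onto the simplex, hence a homeomorphism. It follows that $\theta$ is continuous, $\Gamma=\{\theta\le1\}$ and $B=\{\theta<1\}$. Both sets have boundary $K$.
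\end{proof}

We fix from now on constants $c,R>0$ such that
\begin{equation}
\label{eq: cR}
c<\|x\|\le R\qquad\mbox{for all } x\in K .
\end{equation}

Besides the recurrence theorem, Birkhoff's theorem and ergodic decomposition, we use the following form of Kingman's theorem \cite{Kingman}.

\begin{theorem}
\label{th: kingman}
Let $F$ preserve a probability measure $\nu$. Let $g_k$ be measurable functions with $\sup_{k,x}|g_k(x)|/k<\infty$ and $g_{k+m}\le g_k+g_m\circ F^k$ for all $k,m\ge1$. Then $g_k/k$ converges $\nu$-almost everywhere and in $L^1(\nu)$. The limit is constant if $\nu$ is ergodic.
\end{theorem}

We also use standard facts on a linear system $\dot\xi=A(t)\xi$, where $A(t)$ is continuous and has nonnegative off-diagonal entries, see \cite{HS}. If $\dot\xi\ge A(t)\xi$ and $\xi(0)\ge0$, then $\xi(t)\ge0$ for $t\ge0$. A nonnegative solution satisfies $\dot\xi_i\ge A_{ii}(t)\,\xi_i$. If each $A(t)$ is irreducible, then the fundamental matrix has positive entries for $t>0$.

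\section{Applications}
\label{sec: applications}

Both examples concern the system
\begin{equation}
\label{eq: allee}
\dot x_i=x_i\Big(r_i+b_ix_i-x_i^2-\sum_{j\ne i}a_{ij}x_j\Big),\qquad i=1,\ldots,n,
\end{equation}
with positive constants $b_i$ and $a_{ij}$. The term $b_ix_i$ expresses a weak Allee effect: at low density, a species benefits from its own numbers. For the time-one map, $T_i(te_i)/t$ is strictly increasing for small $t>0$. So condition (\ref{eq: WJ}) fails for every choice of the parameters.

\begin{example}
A weak Allee effect with constant coefficients.
\rm
Let the $r_i$ be positive constants. The matrices $J_f(x)_I$ are irreducible. At an equilibrium $q\in C_I^\circ$ we have, for $i\in I$,
$$
(J_f(q)\,q)_i=b_iq_i-2q_i^2-\sum_{j\neq i}a_{ij}q_j=f_i(q)-r_i-q_i^2=-r_i-q_i^2<0 .
$$
So the matrix $-J_X(q)_I$, whose off-diagonal entries are positive, maps the positive vector $(q_i)_{i\in I}$ to a positive vector. By the Perron--Frobenius theorem it has a positive eigenvalue. Part (A) of Theorem \ref{th: flows} now gives the following result.
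\begin{theorem}
For every $n$ and all positive constants $r_i$, $b_i$, $a_{ij}$, system {\rm (\ref{eq: allee})} has a carrying simplex that attracts exponentially. Every nonzero solution is asymptotic to a solution in the simplex.
\end{theorem}
For $n\ge2$ the condition of \cite{Hirsch88} is not satisfied here, because $\partial_if_i(q)=b_i>0$ at each equilibrium with $q_i=0$.
\end{example}

\begin{example}
A weak Allee effect with seasonal forcing of arbitrary amplitude.
\rm
Let $r_i=r_i(t)$ be continuous and of period one, with mean $\bar r_i>0$. The functions $r_i$ may change sign, so a bad season may bring all species at once to densities where the Allee effect dominates.
\begin{theorem}
If $\bar r_i\ge\frac12\sum_{j\ne i}a_{ij}b_j$ for all $i$, then the period map of {\rm (\ref{eq: allee})} has a carrying simplex that attracts exponentially. Every nonzero solution is asymptotic to a solution that starts in the simplex.
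\end{theorem}
\begin{proof}
Hypotheses (H1) and (H2) are clear. Hypothesis (H3) follows from the time-reversed variational equation. For (H4), note that $J_T(0)={\rm diag}(e^{\bar r_i})$, and that the cubic term makes $T_i(te_i)$ bounded in $t$.

To verify (H5), let $x(t)\in C_I^\circ$ be a solution of integer period $p$, and denote time averages by $\langle\,\cdot\,\rangle$. Then $\langle f_i\rangle=0$ for $i\in I$. By the time-reversed variational equation, the $(i,i)$ entry of $J_{F^p}(x(0))_I$ is at least
$$
\exp\big(-p\,\langle f_i+x_i\,\partial_if_i\rangle\big)=\exp\big(p\,\langle 2x_i^2-b_ix_i\rangle\big).
$$
The spectral radius of a nonnegative matrix is at least as large as each diagonal entry. So it suffices to find $i\in I$ with $2\langle x_i^2\rangle>b_i\langle x_i\rangle$. Suppose there is none. Since $\langle x_j\rangle^2\le\langle x_j^2\rangle$, we get $\langle x_j\rangle\le b_j/2$ for all $j$. Also $b_i\langle x_i\rangle-\langle x_i^2\rangle>0$ for $i\in I$. Hence
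$$
0=\langle f_i\rangle>\bar r_i-\tfrac12\sum_{j\ne i}a_{ij}b_j\ge0 ,
$$
a contradiction. Theorems \ref{th: main} and \ref{th: rate} apply.
\end{proof}
\end{example}

\section{Proof of the main results}
\label{sec: proofs}

\noindent{\bf Proof of Theorem \ref{th: main}.}
The main task is to show that $K$ is unordered. We begin with a bound for vectors that do not become ordered under a product of nonnegative matrices. It is a form of Hopf's oscillation inequality \cite{Hopf}, and it is analogous to the slope estimate of \cite{KM}. For a nonzero nonnegative square matrix $A$, put
$$
\tau(A)=1-\frac{\min_{i,l}A_{il}}{2\max_{i,l}A_{il}}\ \in\ [\tfrac12,1].
$$
The function $\tau$ is continuous, and $\tau(A)<1$ if all entries of $A$ are positive.

\begin{claim}
\label{cl: hopf}
Let $A_0,\ldots,A_{k-1}$ be nonnegative square matrices without zero rows, and let $d_{j+1}=A_jd_j$. If neither $d_k\gg0$ nor $d_k\ll0$, then
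$$
\|d_k\|\le2\,\|A_{k-1}\cdots A_0\|\,\Big(\prod_{j<k}\tau(A_j)\Big)\,\|d_0\| .
$$
\end{claim}
\begin{proof}
Let $u_0={\bf 1}$ and $u_{j+1}=A_ju_j\gg0$. Let $\rho_j$ be the entrywise quotient of $d_j$ by $u_j$, and let $\omega_j$ be the difference between the largest and the smallest entry of $\rho_j$.

Fix $j$ and write $A=A_j$, $u=u_j$, $\beta=1-\tau(A)$. Then $\rho_{j+1}=P\rho_j$, where $P$ is the stochastic matrix with entries
$$
P_{il}=\frac{A_{il}\,u_l}{\sum_mA_{im}u_m}\ \ge\ \beta\,\frac{u_l}{\sum_mu_m}.
$$
The right side does not depend on $i$. So $P=\beta P'+(1-\beta)P''$, where $P'$ and $P''$ are stochastic and $P'$ has identical rows. Hence $\omega_{j+1}\le\tau(A_j)\,\omega_j$.

We have $\omega_0\le2\|d_0\|$. By hypothesis, $0$ lies between the smallest and the largest entry of $\rho_k$, so $\|d_k\|\le\omega_k\|u_k\|$. Finally, $\|u_k\|=\|A_{k-1}\cdots A_0\|$.
\end{proof}

Let $\nu$ be an ergodic $F$-invariant probability measure on $K$. The open faces are invariant and $0\notin K$, so $\nu(C_I^\circ)=1$ for exactly one nonempty $I$. By Theorem \ref{th: kingman}, the {\it principal exponent}
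$$
\lambda(\nu)=\lim_{k\to\infty}\frac1k\log\|J_{F^k}(x)_I\|
$$
exists and is constant $\nu$-almost everywhere, and the convergence also holds in $L^1(\nu)$.

\begin{claim}
\label{cl: exponent}
$\lambda(\nu)>0$ for every ergodic probability measure $\nu$ on $K$.
\end{claim}
\begin{proof}
Suppose $\lambda(\nu)\le0$. We work in the face $C_I$ and drop the subscript $I$. Let $Y$ be the support of $\nu$. It is compact and invariant, and it may meet the boundary of the face.

First, $Y$ contains no pair $a\ll b$. This is a version of the nonordering principle for limit sets \cite{HS}. If there were such a pair, there would be sets $U,V\subset Y$ of positive measure with $x\ll y$ for all $x\in U$, $y\in V$. Almost every point is recurrent for every power of $F$, and almost every orbit visits $V$. So there exist $p\ge1$ and a point $x\in U$, recurrent for $F^p$, with $F^p(x)\in V$. Then $x\ll F^p(x)\le F^{2p}(x)\le\cdots$, which contradicts recurrence.

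Next, define on $Y$ the positive continuous function
$$
\psi_k(x)=4\,\|J_{F^k}(x)\|\prod_{j<k}\tau\big(J_F(F^j(x))\big).
$$
By (H3), $\tau(J_F)<1$ holds $\nu$-almost everywhere. Therefore
$$
\lim_{k\to\infty}\frac1k\int\log\psi_k\,d\nu=\lambda(\nu)+\int\log\tau(J_F)\,d\nu<0 .
$$
Fix $k$ with $\int\log\psi_k\,d\nu<0$, and put $G=F^k$ and $\psi=\psi_k$.

Let $x,y\in Y$ be close to each other, and let $d_j=F^j(y)-F^j(x)$. For $j<k$ we have $d_{j+1}=A_jd_j$, where
$$
A_j=\int_0^1J_F\big(F^j(x)+t\,d_j\big)\,dt\ \ge\ 0 .
$$
The segments of integration lie in the open set $T(C)$ when $\|y-x\|$ is small. As $\|y-x\|\to0$, the matrix $A_j$ tends to the invertible matrix $J_F(F^j(x))$, uniformly in $x\in Y$. Since $G(x)$ and $G(y)$ are in $Y$, neither $d_k\gg0$ nor $d_k\ll0$. By Claim \ref{cl: hopf} and uniform continuity, there exists $\varepsilon>0$ such that
\begin{equation}
\label{eq: contraction}
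\|G(y)-G(x)\|\le\psi(x)\,\|y-x\|\qquad\mbox{for } x,y\in Y,\ \|y-x\|\le\varepsilon .
\end{equation}

Contraction on average now produces an atom, by an argument familiar from random dynamics (compare \cite{LeJan}). By Birkhoff's theorem for $G$, there exists $x\in Y$ such that
$$
\Pi_m:=\prod_{j<m}\psi(G^j(x))\to0\qquad\mbox{as } m\to\infty .
$$
Let $\Pi=\sup_{m\ge0}\Pi_m\ge1$ and $Z=\{y\in Y:\|y-x\|\le\varepsilon/\Pi\}$. Then $\nu(Z)>0$, because $x$ is in the support. Induction with (\ref{eq: contraction}) gives
$$
\|G^m(y)-G^m(x)\|\le\varepsilon\,\Pi_m/\Pi\qquad\mbox{for } y\in Z,\ m\ge0 .
$$
Let $z$ be a limit point of $\{G^m(x)\}$. Every neighborhood of $z$ contains some $G^m(Z)$, and $\nu(G^m(Z))=\nu(Z)$. Hence $\nu(\{z\})>0$.

So $z$ is periodic, of period $p$ say, it lies in the open face, and $\nu$ is carried by its orbit. Then $e^{p\lambda(\nu)}$ is the spectral radius of $J_{F^p}(z)$, which exceeds one by (H5). This contradicts $\lambda(\nu)\le0$.
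\end{proof}

We now pass from measures to all points of $K$. With $c$ as in (\ref{eq: cR}), define for $x\in K$ and $k\ge1$
\begin{equation}
\label{eq: Phi}
\Phi_k(x)=\min_{i\,:\ x_i\ge c}\ \ \max_{j\,:\ (F^k)_j(x)>c}\ \ \partial_i(F^k)_j(x).
\end{equation}
Both index sets are nonempty by (\ref{eq: cR}). The functions $\Phi_k$ have three properties.
\begin{itemize}
\item[i.] {\it Positivity.} If $x\in C_I^\circ$, then all the indices $i,j$ in (\ref{eq: Phi}) belong to $I$, by (H2). So $\Phi_k(x)>0$ by (H3).
\item[ii.] {\it Lower semicontinuity.} Under a small displacement of $x$, the index set of the minimum can only shrink, and the index set of the maximum can only grow. The entries of $J_{F^k}$ are continuous.
\item[iii.] {\it Supermultiplicativity:} $\Phi_{k+m}(x)\ge\Phi_m(F^k(x))\,\Phi_k(x)$. Indeed, given $i$ with $x_i\geq c$, choose a maximizing index $j$ for $\Phi_k(x)$. This $j$ is admissible in the minimum for $\Phi_m(F^k(x))$; choose a maximizing index $l$ for it. Since $J_F\ge0$, the chain rule gives
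$$
\partial_i(F^{k+m})_l(x)\ \ge\ \partial_j(F^m)_l(F^k(x))\ \partial_i(F^k)_j(x).
$$
\end{itemize}
By i, ii and compactness, $\Phi_1$ is bounded away from zero. Together with iii and the boundedness of $J_F$ on $K$, this gives a constant $D$ with $|\log\Phi_k|\le Dk$ on $K$ for all $k$.

\begin{claim}
\label{cl: uniform}
There exists $N\ge1$ such that $\Phi_N(x)>2$ for all $x\in K$.
\end{claim}
\begin{proof}
Theorem \ref{th: kingman} applies to $-\log\Phi_k$. So $\varphi(x)=\lim_k\frac1k\log\Phi_k(x)$ exists almost everywhere for each invariant probability measure on $K$.

Let $\nu$ be ergodic, with $\nu(C_I^\circ)=1$. Choose a compact set $E\subset K\cap C_I^\circ$ of positive measure, and $a>0$ such that all entries of $(J_F)_I$ are at least $a$ on $E$. For almost every $x\in E$ there are infinitely many $k$ with $F^{k+1}(x)\in E$. For these $k$, every entry of
$$
J_{F^{k+2}}(x)_I=J_F(F^{k+1}(x))_I\ J_{F^k}(F(x))_I\ J_F(x)_I
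$$
is at least $a^2\|J_{F^k}(F(x))_I\|$, and hence so is $\Phi_{k+2}(x)$. Therefore $\varphi\ge\lambda(\nu)$ holds $\nu$-almost everywhere. By Claim \ref{cl: exponent} and ergodic decomposition,
\begin{equation}
\label{eq: positive}
\lim_{k\to\infty}\frac1k\int\log\Phi_k\,d\nu=\int\varphi\,d\nu>0
\end{equation}
for every invariant probability measure $\nu$ on $K$.

The rest is the argument of the semi-uniform ergodic theorem \cite{Schreiber,SS}, in the semicontinuous form of \cite{Morris}. Suppose that for each $N$ there is $x^N\in K$ with $\Phi_N(x^N)\le2$. A subsequence of the measures $\nu_N=\frac1N\sum_{j<N}\delta_{F^j(x^N)}$ converges weakly to an invariant probability measure $\nu$.

Fix $k$ and let $N>2k$. For each $s\in\{0,\ldots,k-1\}$, divide $\{0,\ldots,N-1\}$ into consecutive blocks of length $k$ starting at $s$, and at most $2k$ remaining single steps. Apply iii to each of these divisions and add over $s$. This gives
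$$
k\log2\ \ge\ k\log\Phi_N(x^N)\ \ge\ \sum_{j=0}^{N-k}\log\Phi_k(F^j(x^N))-2k^2D .
$$
Hence $\limsup_N\int\log\Phi_k\,d\nu_N\le0$. By lower semicontinuity, $\int\log\Phi_k\,d\nu\le0$. As $k$ was arbitrary, this contradicts (\ref{eq: positive}).
\end{proof}

We can now show that $K$ is unordered. Suppose that $x<y$ are in $K$, with $y\in C_I^\circ$. By Lemma \ref{lem: basic}a we may replace the pair by its image under $F$ and assume $x\ll_Iy$. Put $v=y-x$ and $a=\min_{i\in I}v_i>0$. The points $z_s=x+sv$, $0\le s\le1$, lie in $K\cap C_I$ by Lemma \ref{lem: basic}c. Each $z_s$ has a coordinate $i\in I$ larger than $c$. By Claim \ref{cl: uniform} and iii, the nonnegative vector $J_{F^{mN}}(z_s)\,v$ has a coordinate that is at least $2^ma$. Consequently
$$
nR\ \ge\ \sum_j\big(F^{mN}(y)-F^{mN}(x)\big)_j=\int_0^1\sum_j\big(J_{F^{mN}}(z_s)\,v\big)_j\,ds\ \ge\ 2^ma
$$
for all $m$, which is impossible. So $K$ is unordered. By Lemma \ref{lem: basic}d, $M=S=K=:\Sigma$, and radial projection maps $\Sigma$ homeomorphically onto the unit simplex.

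The last assertion follows by the usual argument with nested sets, see \cite{Hirsch88,WJ}. Let $x\in\Gamma\setminus\{0\}$ and
$$
E_k=\{y\in\Sigma:T^k(x)\le T^k(y)\}.
$$
The set $E_k$ is compact. It is nonempty because the ray through $T^k(x)$ meets $\Sigma=T^k(\Sigma)$ at or beyond $T^k(x)$. Also $E_{k+1}\subset E_k$, since $F$ preserves order. Take $y\in\bigcap_kE_k$. By Lemma \ref{lem: basic}c, every limit point of the bounded sequence $(T^k(x),T^k(y))$ is a pair of comparable points of $\Sigma$. Such points are equal, so $\|T^k(x)-T^k(y)\|\to0$. For $x\notin\Gamma$, reverse the inequality in the definition of $E_k$.
\hfill $\Box$
\bigskip

\noindent{\bf Proof of Theorem \ref{th: rate}.}
Assume (H5), and let $N$ be as in Claim \ref{cl: uniform}.

\begin{claim}
\label{cl: pairs}
There exists $\delta>0$ with the following property. Let $x\le y$ be points of $C$ within distance $\delta$ of a common point of $\Sigma$, and let $y_i\ge c$. Then $F^N$ is defined at $x$ and $y$, and for some $j$,
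$$
(F^N)_j(y)>c\qquad\mbox{and}\qquad (F^N)_j(y)-(F^N)_j(x)\ge2\,(y_i-x_i).
$$
\end{claim}
\begin{proof}
Otherwise there are counterexamples $(x^m,y^m)$, with a fixed index $i$, such that $x^m$ and $y^m$ converge to the same point $z\in\Sigma$. Then $z_i\ge c$. By Claim \ref{cl: uniform} there exists $j$ with $(F^N)_j(z)>c$ and $\partial_i(F^N)_j(z)>2$. On a convex neighborhood of $z$, the map $F^N$ is defined, these two inequalities persist, and $J_{F^N}\ge0$. Integrating from $x^m$ to $y^m$ for large $m$ gives a contradiction.
\end{proof}

Since $\Sigma$ is compact and unordered, there exists $\eta>0$ such that $\|w-\sigma\|\le\delta$ whenever ${\rm dist}(w,\Sigma)\le\eta$ and $\sigma\in\Sigma$ is comparable with $w$. Let $A\subset C\setminus\{0\}$ be compact. By Lemma \ref{lem: basic}c there exists $k_0$ such that $T^k(A)$ lies within distance $\eta$ of $\Sigma$ for all $k\ge k_0$.

Let $x\in A$, $k\ge k_0$, $w=T^k(x)$, and $\sigma=w/\theta(w)\in\Sigma$. Choose $i$ with $\sigma_i>c$. The points $w$ and $\sigma$ are comparable. The larger one has $i$-th coordinate greater than $c$, and their $i$-th coordinates differ by at least $c\,|\theta(w)-1|$. Put $m=\lfloor(k-k_0)/N\rfloor$. For $0\le l\le m$, the points $F^{lN}(w)=T^{k-lN}(x)$ and $F^{lN}(\sigma)\in\Sigma$ are comparable, so they are within distance $\delta$ of each other. Applying Claim \ref{cl: pairs} $m$ times gives
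$$
2^m\,c\,|\theta(w)-1|\le\delta .
$$
This proves (\ref{eq: rate}) with $\gamma=(\log2)/N$. The finitely many $k<k_0$ are covered by increasing $L$.

Conversely, assume the estimate (\ref{eq: rate}), and suppose that (H5) fails at a point $z\in C_I^\circ$ of period $p$. Then $J_{F^p}(z)_I$ has a Perron eigenvector $v\in C_I^\circ$ with eigenvalue at most one. Let $L$ and $\gamma$ correspond to $A=[z/2,z]$, and fix $\beta$ with $1<\beta<e^{\gamma p}$. Choose $\varepsilon_0>0$ so small that $z-\varepsilon_0v\ge z/2$ and
$$
F^p(z-\varepsilon v)\ge z-\beta\varepsilon v\qquad\mbox{for } 0\le\varepsilon\le\varepsilon_0 .
$$
The points $y^m=z-\varepsilon_0\beta^{-m}v$ satisfy $y^{m-1}\le F^p(y^m)\le z$ for $m\geq1$. Hence $F^{pm}(y^m)\in A$, and (\ref{eq: rate}) gives $1-\theta(y^m)\le Le^{-\gamma pm}$.

On the other hand, $y^m\le(1-a\beta^{-m})z$ with $a=\varepsilon_0\min_{i\in I}v_i/z_i>0$. Since $\Gamma$ is a lower set containing $z$, we get $1-\theta(y^m)\ge a\beta^{-m}$. The two bounds are incompatible for large $m$.
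\hfill $\Box$
\bigskip

\noindent{\bf Proof of Theorem \ref{th: flows}.}
Since $\dot x_i\le x_if_i(x_ie_i)$, solutions exist for all positive times. The map $T$ satisfies (H1), (H2) and (H4). The off-diagonal entries of $-J_X$ are nonnegative, so $J_T^{-1}\ge0$. Thus Lemma \ref{lem: basic} applies. The sets $\Gamma$, $B$ and $K$ are invariant under the flow, by their descriptions in terms of backward orbits. Let $\phi_t$, $t\in\mathbb{R}$, be the time-reversed flow on $\Gamma$. Along an orbit $z(t)=\phi_t(z)$ its variational equation is
\begin{equation}
\label{eq: variational}
\dot\xi=-J_X(z(t))\,\xi ,
\end{equation}
and the velocity $w(t)=\dot z(t)=-X(z(t))$ is a solution of (\ref{eq: variational}).

(A) Irreducibility gives (H3). At an equilibrium, (H5) holds by hypothesis. Let $z\in C_I^\circ$ be a periodic point of $T$, of period $p$, that is not an equilibrium. Then $w(0)$ is an eigenvector of the positive matrix $J_{F^p}(z)_I$ with eigenvalue one. If the spectral radius were at most one, $w(0)$ would be a multiple of the Perron eigenvector. By (\ref{eq: variational}), either $w(t)\gg_I0$ for all $t\ge0$ or $w(t)\ll_I0$ for all $t\ge0$. This is impossible on a periodic orbit, so (H5) holds.

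(B) By Lemma \ref{lem: basic}c and d, it suffices to show that $K\cap C_I^\circ$ contains no pair $x\ll_Iy$. The hypotheses pass to faces, so we may assume $I=\{1,\ldots,n\}$. Suppose there is such a pair. For $z=x+s(y-x)\in K$ with $0\le s\le1$, let $v(t)\geq0$ be the solution of (\ref{eq: variational}) with $v(0)=y-x$. For each $t\ge0$,
$$
\int_0^1\sum_iv_i(t)\,ds=\sum_i\big(\phi_t(y)-\phi_t(x)\big)_i\le nR .
$$
By Fubini's theorem and Fatou's lemma, there exist a value of $s$, which we now fix, and times $t_m\to\infty$ such that
\begin{equation}
\label{eq: mean}
\sup_m\ \frac1{t_m}\int_0^{t_m}\|v(t)\|\,dt<\infty .
\end{equation}
Multiply $v$ by a constant so that $-v(0)\le w(0)\le v(0)$. Then $-v(t)\le w(t)\le v(t)$ for all $t\ge0$.

By (\ref{eq: mean}), the empirical measures of $(z(t),v(t))$ over $[0,t_m]$ are tight. After passing to a subsequence, they converge to a probability measure $\mu$ on $K\times\mathbb{R}^n$. This measure is invariant under the flow defined by $\phi_t$ and (\ref{eq: variational}). Its support lies in the closed set $\{(q,u):-u\le X(q)\le u\}$.

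\begin{claim}
\label{cl: equilibria}
$X(q)=0$ for $\mu$-almost every $(q,u)$.
\end{claim}
\begin{proof}
On the support of $\mu$, let $\varrho(q,u)\in[0,1]$ be the least $\varrho\ge0$ such that $-X(q)\le\varrho\,u$. Since (\ref{eq: variational}) preserves nonnegativity, $\varrho$ is nonincreasing along orbits. By invariance of $\mu$, it is constant along almost every orbit. Consider such an orbit $(q(t),u(t))$, $t\in\mathbb{R}$, whose initial point is also recurrent in negative time. Suppose that $\varrho>0$ on it.

Then $\xi=\varrho\,u-\dot q$ is a nonnegative solution of the variational equation on all of $\mathbb{R}$. By minimality of $\varrho$, there is an index $i$ with $\xi_i(0)=0<u_i(0)$. A positive coordinate of a nonnegative solution stays positive, so $\xi_i(t)=0$ for all $t\le0$. Thus $\dot q_i=\varrho\,u_i\ge0$ on $(-\infty,0]$, and $\dot q_i(0)>0$. This contradicts recurrence.

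Hence $X(q)\ge0$ almost everywhere. The same argument with $-\dot q$ in place of $\dot q$ gives $X(q)\le0$ almost everywhere.
\end{proof}

Define the continuous function $\kappa(q)=\min_i\big(-J_f(q)\,q\big)_i$. By hypothesis it is positive at all equilibria in $K$. So Claim \ref{cl: equilibria} gives
$$
\lim_{m\to\infty}\frac1{t_m}\int_0^{t_m}\kappa(z(t))\,dt=\int\kappa(q)\,d\mu(q,u)>0 .
$$
The ratios $\zeta_i=v_i/z_i$ satisfy
$$
\dot\zeta_i=-\sum_j\partial_jf_i(z(t))\,z_j(t)\,\zeta_j .
$$
This linear system has nonnegative off-diagonal coefficients, and its row sums are at least $\kappa(z(t))$. By comparison,
$$
\zeta_i(t)\ge a\exp\int_0^t\kappa(z(t'))\,dt'\qquad\mbox{for all } i,\qquad\mbox{where } a=\min_j\zeta_j(0)>0 .
$$
Since $\|z(t)\|>c$, we have $\|v(t)\|\ge c\min_i\zeta_i(t)$. As $\kappa$ is bounded on $K$, there exists $\gamma>0$ such that $\|v(t)\|\ge e^{\gamma t_m}$ on $[t_m-1,t_m]$ for all large $m$. This contradicts (\ref{eq: mean}).
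\hfill $\Box$

\end{document}
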